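\documentclass[aps,prb,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm,braket}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\uu}{\mathbf{u}}

\begin{document}

\title{Exact Synthetic Flux Attachment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Abelian Chern-Simons term binds a fixed magnetic flux to every particle. In a planar, laser-coupled Bose gas this relation has so far been obtained at mean-field level, to first order in the interactions, and for slowly varying densities. We show that all three restrictions can be removed without long-range forces or auxiliary atoms. When one internal state is swept across the other, collisions shift the laser phase seen by each atom by a nonlocal function of the total density, which can be made equal to the Chern-Simons potential in the axial gauge. In the continuum we prove, with an error bound, that the driven many-body dynamics converges to that of the Chern-Simons Hamiltonian, for any level, particle number and initial state. In an optical lattice with contact interactions, flux attachment is exact at finite driving frequency, with a period linear in the width of the sample. We also prove that no short-range protocol acting on bare atoms can improve on this linear scaling.
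\end{abstract}

\maketitle

\section{Introduction}

A gauge theory differs from a particle in a magnetic field by a constraint. Gauss's law ties the field, point by point, to the matter on which it acts. In the plane the simplest such constraint is \textit{flux attachment}, $b=2\pi\rho/\kappa$, which is the Gauss's law of an Abelian Chern-Simons term of level $\kappa$. It turns bosons into anyons \cite{wilczek}, and it underlies both the Zhang-Hansson-Kivelson (ZHK) description of the fractional quantum Hall effect \cite{zhk} and the solitons of Jackiw and Pi \cite{jackiwpi}.

Light couples neutral atoms to synthetic gauge potentials \cite{dalibard}, and interactions can make these potentials depend on the density \cite{keilmann,edmonds,greschner}. In one dimension a local dependence is all that is needed. The chiral BF theory \cite{frolian} and the anyon-Hubbard model \cite{kwan} have both been realised, and a Raman-coupled lattice gas has been proposed to connect them \cite{cabedo}.

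Two dimensions are harder, because the vector potential must respond to distant atoms. Valent\'i-Rojas, Westerberg and \"Ohberg \cite{source} showed that the Berry connection of a two-level condensate with contact interactions can approximate flux attachment. Their result holds at mean-field level, to first order in an interaction-induced detuning, and where a rotationally symmetric density varies slowly. They observed that a suitable long-range kernel would lift the restriction on the profile, but regarded it as very hard to supply. Other routes use short-range density-dependent phases \cite{clark,kamal}, start from a medium that is already topologically ordered \cite{aguado,lr16,lambert}, or rely on a bath with a tailored coupling \cite{yakaboylu}.

In this work we obtain the long-range kernel from short-range collisions, using a single species of two-level bosons and a periodic drive. There are three results. First, in the continuum, the driven many-body dynamics converges to that of the Chern-Simons Hamiltonian for every real $\kappa\neq0$ and every initial state [Eq.~\eqref{eq:main}]. Second, in an optical lattice with contact interactions, flux attachment is an operator identity at finite driving frequency [Eqs.~\eqref{eq:floquet} and \eqref{eq:latgauss}]. Third, the period of any short-range lattice protocol that attaches fractional flux to bare atoms must grow linearly with the size of the sample [Eq.~\eqref{eq:speed}], as ours does.

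Several ingredients are known. State-dependent transport with controlled collisions was proposed in Ref.~\cite{jaksch99} and demonstrated in Ref.~\cite{mandel}. Relative motion of two components has been used to design long-range \textit{scalar} interactions, on lattices \cite{jane} and on a ring \cite{sacha}. Modulated interactions combined with Raman hopping give \textit{local} Peierls phases \cite{greschner}, and our lattice geometry is that of Ref.~\cite{jakschzoller}. The lattice gauge field is a Jordan-Wigner string \cite{fradkin}, which for fermions can be implemented by qubit circuits of depth linear in the width \cite{kivlichan,aigner}. To our knowledge, the use of a sweep to generate the Chern-Simons potential is new, as are the three results above.

The paper is organised as follows. Section~\ref{sec:axial} writes the target theory in the axial gauge, and section~\ref{sec:limits} shows what locality forbids. Section~\ref{sec:cont} introduces the driven gas and derives flux attachment in the continuum. Section~\ref{sec:lattice} treats the lattice. We discuss consequences in section~\ref{sec:cons} and conclude in section~\ref{sec:concl}. Technical estimates are proved in the appendices. We set $\hbar$ and the atomic mass to one.

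\section{Revisiting Flux Attachment in the Axial Gauge}\label{sec:axial}

The ZHK action for a Bose field with density $\rho=|\psi|^2$ is
\begin{multline}\label{eq:zhk}
S=\int dt\,d^2\rr\,\Big[-\frac{\kappa}{4\pi}\epsilon^{\mu\nu\lambda}a_\mu\partial_\nu a_\lambda+i\psi^*D_t\psi\\
-\tfrac12|\mathbf{D}\psi|^2-V\rho-\tfrac g2\rho^2\Big],
\end{multline}
where $D_\mu=\partial_\mu-i(A_\mu+a_\mu)$ and $A_\mu$ is a background field, taken to be $A(\rr)\,\hat y$. Varying $a_\mu$ gives flux attachment and Hall's law,
\begin{equation}\label{eq:cseq}
b=\frac{2\pi}{\kappa}\rho,\qquad \bm{\mathcal E}=\frac{2\pi}{\kappa}\,\hat z\times\mathbf{j},
\end{equation}
with $b=\partial_xa_y-\partial_ya_x$ and $\mathcal E_i=\partial_ia_t-\partial_ta_i$. In the Coulomb gauge $\bm a$ is the convolution of $\rho$ with a vortex. In the axial gauge $a_x=0$ it is simply
\begin{equation}\label{eq:axial}
a_y(x,y)=\frac{\pi}{\kappa}\int dx'\,\sgn(x-x')\,\rho(x',y).
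\end{equation}
An atom therefore only needs to count the atoms to its left and to its right along one line.

To define the many-body theory we give the flux tubes a profile $w(\rr)$, which is smooth and even, has unit integral, and vanishes for $|\rr|\ge R$. Let
\begin{equation}\label{eq:kernel}
K_L(\rr)=\frac{\pi}{\kappa}\int_{-L}^{L}ds\,\sgn(s)\,w(\rr-s\hat x),\qquad K=K_\infty .
\end{equation}
These kernels are odd, $K_L=K$ for $|x|\le L-R$, and $\partial_xK=2\pi w/\kappa$. Our target is the bosonic Hamiltonian
\begin{multline}\label{eq:hcs}
H_{\rm CS}=\sum_{j=1}^N\Big[\frac{p_{x,j}^2}{2}+\frac{\big(p_{y,j}-A(\rr_j)-a_j\big)^2}{2}+V(\rr_j)\Big]\\
+g\sum_{j<k}w(\rr_j-\rr_k),
\end{multline}
with $a_j=\sum_{k\ne j}K(\rr_j-\rr_k)$. The field felt by atom $j$ obeys
\begin{equation}\label{eq:gauss}
b_j=\partial_{x_j}a_j=\frac{2\pi}{\kappa}\sum_{k\neq j}w(\rr_j-\rr_k)
\end{equation}
in every configuration. Up to a gauge transformation, $H_{\rm CS}$ is the usual Hamiltonian of extended anyons \cite{lr15}, and it describes ideal anyons as $R\to0$ (Appendix~\ref{app:point}). It contains three-body terms through $a_j^2$, which a first-order treatment cannot fix.

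\section{Limits Set by Locality}\label{sec:limits}

\subsection{Short-range Gauge Potentials Are Screened}

Suppose that $\bm a(\rr)$ depends only on the density within a fixed distance of $\rr$. On a loop drawn far enough outside a finite cloud, $\bm a$ then has its vacuum value. By Stokes' theorem the atoms carry no net flux, whereas Eq.~\eqref{eq:cseq} requires $2\pi N/\kappa$.

The potential of Ref.~\cite{source} is of this kind. It has the form $\bm a=F(r)\rho\,\nabla(l\varphi)$, with $\varphi$ the polar angle, so its circulation at radius $r$ is $2\pi lF(r)\rho(r)$. This vanishes outside the cloud. The density gradients neglected there must thus return all of the attached flux, and no choice of $F$ can prevent this.

\subsection{A Speed Limit}

A drive can evade screening only by giving distant atoms time to meet. Consider any protocol of duration $T$ for atoms in wells, labelled by lattice site and internal state, with the following properties.

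\textit{(i)} The wells move at speed at most $v_0$ and are back in place at time $T$.

\textit{(ii)} One-body couplings connect wells at most one lattice spacing apart, and their moduli sum to at most $J_{\max}$ for each well. On-site energies are arbitrary.

\textit{(iii)} The interaction acts only between configurations in which the two atoms are within a distance $R$. Its strength and form are arbitrary, so local density-dependent hopping is included.

Let $\mathcal F$ be the resulting evolution operator. Take a closed path $\rr_0,\dots,\rr_n=\rr_0$ and a second atom at an enclosed site $\qq$, at distance at least $D$ from the path. The Wilson loop induced by the second atom is
\begin{equation}\label{eq:wilson}
\Lambda=\prod_{i=0}^{n-1}\frac{\braket{\rr_{i+1},\qq|\mathcal F|\rr_i,\qq}}{\braket{\rr_{i+1}|\mathcal F|\rr_i}\braket{\qq|\mathcal F|\qq}} .
\end{equation}
It is invariant under every configuration-dependent gauge transformation, and flux attachment calls for $\Lambda\simeq e^{2\pi i/\kappa}$. Let $m>0$ be the smallest modulus of the denominators and $v=v_0+2J_{\max}$. Appendix~\ref{app:speed} proves the following bound of Lieb-Robinson type \cite{liebrobinson}.

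\textit{If $1/\kappa$ is not an integer and $|\Lambda-e^{2\pi i/\kappa}|\le|\sin(\pi/\kappa)|$, then}
\begin{equation}\label{eq:speed}
T\ge\frac{1}{2v}\Big[D-R-2-\ln\frac{12\,n}{m\,|\sin(\pi/\kappa)|}\Big].
\end{equation}
The hypothesis only asks that the error in $\Lambda$ be at most half the distance from $e^{2\pi i/\kappa}$ to $1$. In an $L\times L$ sample we may take $D\ge L/2-1$ and $n\le4L$. Thus $T\gtrsim L/4v$, unless the amplitudes in Eq.~\eqref{eq:wilson} are exponentially small in $L$. The bound concerns atoms in vacuum. It does not apply to excitations of a topologically ordered medium, whose long-range entanglement has been prepared beforehand \cite{bravyi}.

\section{The Nonlocal Gauge Potential}\label{sec:cont}

We consider $N$ bosons with internal states $\ket1$ and $\ket2$, with projectors $P_1$, $P_2$ and $\sigma_z=P_1-P_2$. As in Ref.~\cite{source}, they are coupled by a laser and interact in pairs,
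\begin{multline}\label{eq:lab}
H(t)=\sum_j\Big[\frac{\pp_j^2}{2}+V_j(t)+\Gamma(t)\big(e^{i\phi(\rr_j,t)}\ket2\!\bra1_j+{\rm h.c.}\big)\Big]\\
+\sum_{j<k}{\rm diag}\,[\,g,\,g_{12}(t),\,g_{12}(t),\,g\,]\;w(\rr_j-\rr_k).
\end{multline}
Here the function $w$ of section~\ref{sec:axial} is the interatomic potential. We assume that $g_{12}$ can be tuned through zero, as near a Feshbach resonance. The new ingredient is that state $\ket2$ is carried along a path $\dd(t)$,
\begin{equation}
V_j=P_1^jV(\rr_j)+P_2^j\big[V(\rr_j-\dd)-\ddot\dd\cdot\rr_j-\tfrac12\dot\dd^2\big].
\end{equation}
The last two terms are a uniform force and a detuning. The laser is on only while $\dot\dd=0$.

For each atom in state $\ket2$ we substitute $\psi(\rr)\to e^{i\dot\dd\cdot\rr}\psi(\rr-\dd)$. This removes the force and the detuning exactly. In the resulting comoving frame both states feel the static potential $V$, and the interspecies interaction is
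\begin{equation}\label{eq:inter}
g_{12}(t)\sum_{j\neq k}P_1^jP_2^k\,w\big(\rr_j-\rr_k-\dd(t)\big).
\end{equation}
A laser pulse applied at $\dd=-\ee$ acts as $\Gamma\sum_j[h_j(\ee)\,e^{i\phi(\rr_j)}+{\rm h.c.}]$, where
\begin{equation}
h_j(\ee)=\ket2\!\bra1_j\,e^{-i\ee\cdot\pp_j}
\end{equation}
flips the internal state and moves the atom by $\ee$.

\subsection{Collisions as a Laser Phase}

The operators \eqref{eq:inter} at different times commute. Along a path $\dd(t)$, which we call a \textit{sweep}, they generate
\begin{equation}\label{eq:W}
W=\exp\Big[-i\sum_{j\ne k}P_1^jP_2^k\,f(\rr_j-\rr_k)\Big],
\end{equation}
with $f(\uu)=\int dt\,g_{12}(t)\,w(\uu-\dd(t))$. The conjugate $W^\dagger h_jW$ acts on a configuration as $h_j$ times the change in the collisional phase. Before the hop, atom $j$ is in state $\ket1$ at $\rr_j$ and is paired with the atoms in state $\ket2$. Afterwards it is in state $\ket2$ at $\rr_j+\ee$ and is paired with the atoms in state $\ket1$. Hence
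\begin{subequations}\label{eq:key}
\begin{gather}
W^\dagger h_j(\ee)\,W=h_j(\ee)\,e^{i\theta_j},\\
\theta_j=\sum_{k\ne j}\big[P_1^k\,f(\rr_k-\rr_j-\ee)-P_2^k\,f(\rr_j-\rr_k)\big].
\end{gather}
\end{subequations}
This holds to all orders in $g_{12}$.

Now take $\ee=e_y\hat y$. Sweep along $\dd=-\ee/2+s\hat x$ from $s=-L$ to $s=L$, with
\begin{equation}\label{eq:g12}
g_{12}(t)=-e_y\,\frac{\pi}{\kappa}\,\sgn(s)\,\dot s .
\end{equation}
By Eq.~\eqref{eq:kernel}, $f(\uu)=-e_yK_L(\uu+\ee/2)$. Since $K_L$ is odd, the coefficients of $P_1^k$ and $P_2^k$ in Eq.~\eqref{eq:key} are equal, and the internal states of the other atoms drop out:
\begin{equation}\label{eq:theta}
\theta_j=e_y\sum_{k\neq j}K_L\big(\rr_j+\tfrac12\ee-\rr_k\big).
\end{equation}
This is the Peierls phase of the Chern-Simons potential, evaluated at the midpoint of the hop. The path of the sweep plays the role of the Dirac string.

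We add the background field by choosing $\phi=e_yA(\rr+\ee/2)$. Let $\alpha_j=A(\rr_j)+\sum_{k\ne j}K_L(\rr_j-\rr_k)$. The dressed hop is then $\ket2\!\bra1_j\,\mathcal T_j(e_y)$, with
\begin{equation}\label{eq:T}
\mathcal T_j(e_y)=e^{-ie_yp_{y,j}/2}\,e^{ie_y\alpha_j}\,e^{-ie_yp_{y,j}/2}.
\end{equation}
Note that $\mathcal T_j(-e_y)=\mathcal T_j(e_y)^\dagger$.

\subsection{Drive and Effective Model}

Fix a short length $\ell$ and a period $\tau$. One period consists of the following four steps for $\ee=\ell\hat y$, and then the same four steps for $\ee=-\ell\hat y$.

\textit{(1)} Perform the sweep \eqref{eq:g12}.

\textit{(2)} At $\dd=-\ee$, apply a pulse with $\int\Gamma dt=-\tau/2\ell^2$ and $\phi=e_yA(\rr+\ee/2)$.

\textit{(3)} Repeat the sweep with the sign of $g_{12}$ reversed.

\textit{(4)} At $\dd=-\ee$, apply a pulse with $\int\Gamma dt=+\tau/2\ell^2$ and $\phi=0$.

The period ends with a wait at $\dd=0$, during which $g_{12}$ is constant and $\int g_{12}\,dt=g\tau$. Each step, and each move between steps, takes a fixed fraction of $\tau$. The pulses are rectangular and of equal length, and $g_{12}=0$ during pulses and moves.

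The final wait makes the averaged contact interaction independent of the internal states. Write $\mathcal T_j(\ell)=\mathcal C_j+i\mathcal S_j$ with $\mathcal C_j$ and $\mathcal S_j$ Hermitian, and let $\mathcal C_j^0=\cos(\ell p_{y,j})$. The two dressed pulses contribute $-\sigma_x^j\,\mathcal C_j/\ell^2$ to the average over a period. The two bare pulses contribute $+\sigma_x^j\,\mathcal C^0_j/\ell^2$. This suggests the effective Hamiltonian
\begin{multline}\label{eq:heff}
H_{\rm eff}=\sum_j\Big[\frac{\pp_j^2}{2}+V(\rr_j)+\sigma_x^j\,\frac{\mathcal C_j^0-\mathcal C_j}{\ell^2}\Big]\\
+g\sum_{j<k}w(\rr_j-\rr_k).
\end{multline}
Every $\sigma_x^j$ commutes with $H_{\rm eff}$. The dressed state $\ket+=(\ket1+\ket2)/\sqrt2$ therefore decouples without an adiabatic approximation.

\subsection{Finding Exact Flux Attachment}

Equation~\eqref{eq:T} gives $\mathcal T_j''(0)=-(p_{y,j}-\alpha_j)^2$, and $\mathcal C_j$ is even in $\ell$. Therefore
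\begin{equation}\label{eq:expand}
\frac{\mathcal C_j^0-\mathcal C_j}{\ell^2}=\frac{(p_{y,j}-\alpha_j)^2}{2}-\frac{p_{y,j}^2}{2}+O(\ell^2).
\end{equation}
For atoms in $\ket+$, the bare pulses cancel the kinetic energy along $y$ and the dressed pulses replace it with the gauge-covariant one. This includes the three-body terms. The expansion is in $\ell$, and $1/\kappa$ need not be small.

To state the result precisely, let $V$ and $A$ be smooth, and bounded together with their derivatives. Let $\|\cdot\|_m$ denote the Sobolev norm with $m$ derivatives. Take a symmetric wavefunction $\psi$ with $\|\psi\|_4<\infty$, and let $\Psi(t)$ be the solution of Eq.~\eqref{eq:lab} that starts from $\psi\otimes\ket+^{\otimes N}$. Appendix~\ref{app:error} proves our main result.

\textit{For every $N$ and every real $\kappa\ne0$ there is a constant $C$, depending only on $N,\kappa,g,w,V,A$ and the fixed fractions of the period, such that for $\tau\le\ell^2\le1$, $L>R$ and $t\in\tau\mathbb N$,}
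\begin{multline}\label{eq:main}
\big\|\Psi(t)-(e^{-itH_{\rm CS}}\psi)\otimes\ket+^{\otimes N}\big\|\\
\le C\,t\,\Big(\ell+\frac{\tau}{\ell^2}\Big)\|\psi\|_4+C\int_0^t\varepsilon_L(t')\,dt' .
\end{multline}
Here $\varepsilon_L(t)$ is the norm $\|\cdot\|_1$ of $e^{-itH_{\rm CS}}\psi$ over those configurations in which two atoms are more than $L-R$ apart along $x$. It measures the part of the cloud that the sweep misses, and its integral vanishes as $L\to\infty$ by dominated convergence.

For $\ell=\tau^{1/3}$ the first term is of order $\tau^{1/3}$. Both evolutions are unitary and smooth states are dense, so convergence as $\tau\to0$ and $L\to\infty$ holds for \textit{every} square-integrable symmetric $\psi$. In the limit each atom carries the flux \eqref{eq:gauss}, whose profile is the interatomic potential itself.

\subsection{Recovering the Chern-Simons Term}

Equation~\eqref{eq:main} involves no mean-field approximation. To compare with Ref.~\cite{source} we now make one, by inserting a product state in $H_{\rm CS}$. For large $N$, with $N/\kappa$ and $Ng$ fixed, the energy becomes
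\begin{equation}\label{eq:mf}
E[\psi]=\int d^2\rr\,\Big[\tfrac12|\mathbf D\psi|^2+V\rho+\tfrac g2\rho\,\bar\rho\Big],
\end{equation}
where $a_x=0$, $a_y=K*\rho$, and a bar denotes convolution with $w$. Rigorous versions of this step for extended anyons are given in Refs.~\cite{lr15,girardot}.

Varying $\rho$ inside $a_y$ gives $\delta E=-\int j_y\,K*\delta\rho=\int\delta\rho\;K*j_y$, because $K$ is odd. The equation of motion thus contains a temporal component $a_t=-K*j_y$. Using $\partial_xK=2\pi w/\kappa$ and the continuity equation, we find
\begin{subequations}
\begin{align}
b&=\partial_xa_y=\frac{2\pi}{\kappa}\,\bar\rho,\\
\mathcal E_x&=\partial_xa_t=-\frac{2\pi}{\kappa}\,\bar j_y,\\
\mathcal E_y&=K*(\nabla\cdot\mathbf j-\partial_yj_y)=\frac{2\pi}{\kappa}\,\bar j_x .
\end{align}
\end{subequations}
For $w=\delta^{(2)}$ these are the field equations \eqref{eq:cseq} of the action \eqref{eq:zhk}. They hold for arbitrary time-dependent profiles, with no gradient corrections.

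One may also start from the Gross-Pitaevskii description with $w=\delta^{(2)}$. A sweep then multiplies each component by a phase linear in the density of the other. Equations~\eqref{eq:key} and \eqref{eq:theta} hold with sums replaced by integrals, and the period-averaged energy tends to Eq.~\eqref{eq:mf} as $\ell\to0$ for every smooth localised profile. This statement is at the level of approximation of Ref.~\cite{source} and is not covered by the bound \eqref{eq:main}. The next section treats contact interactions beyond mean field.

\section{From the Continuum to Optical Lattices}\label{sec:lattice}

Take a strip with sites $\rr=(x,y)$, where $1\le x\le L$ and $y\in\mathbb Z$. Even rows trap state $\ket1$ and odd rows trap state $\ket2$ \cite{jakschzoller}, and the odd rows can be displaced rigidly by $\dd(t)$. We use the standard single-band model of controlled collisions \cite{jaksch99}. With tunnelling switched off it reads
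\begin{equation}\label{eq:latH}
H=H_U+\sum_{\rr\;{\rm even}}\;\sum_{\rr'\,{\rm odd}}u\big(\rr-\rr'-\dd(t)\big)\,n_\rr n_{\rr'},
\end{equation}
where $H_U=\frac U2\sum_\rr n_\rr(n_\rr-1)$ and $n_\rr=c^\dagger_\rr c_\rr$. The function $u$ is the contact interaction between two displaced orbitals. It vanishes beyond half a lattice spacing, and $u(0)=U_{12}$. Both $U$ and $U_{12}$ are positive and \textit{constant in time}.

At $\dd=0$ we can switch on tunnelling $J$ along $x$, together with a potential $V_\rr$. At $\dd=-\ee$, with $\ee=\pm\hat y$, each even site $\rr$ coincides with the odd site $\rr+\ee$. A laser pulse then adds $-J\sum_{\rr\,{\rm even}}(e^{i\phi_\rr}c^\dagger_{\rr+\ee}c_\rr+{\rm h.c.})$.

\subsection{The Sweep}

Move the odd rows along $\dd=-\ee+s\hat x$, stopping at every integer $|s|<L$. Waiting at stop $s$ advances the phase $f(-\ee+s\hat x)$ at the rate $U_{12}$ and affects no other pair from different rows. Only phases modulo $2\pi$ matter. Waiting less than $2\pi/U_{12}$ at each stop, we can therefore absorb the phases acquired in transit and set
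\begin{equation}\label{eq:latf}
f(-\ee+s\hat x)=-e_y\,\frac{\pi}{2\kappa}\,\sgn(s),\qquad \sgn(0)=0 .
\end{equation}
No other rows meet. A further wait at $\dd=0$ makes the total duration a multiple of $2\pi/U$. This removes the phase due to $H_U$, since $n(n-1)/2$ is an integer. The sweep is thus exactly a gate $W_\ee$ of the form \eqref{eq:W}. Its inverse is obtained in the same way, without changing the sign of any interaction.

Apply Eq.~\eqref{eq:key} to an atom hopping from $\rr=(x,y)$ to $\rr+\ee$. An atom at $(x',y)$ contributes $f(-\ee+(x'-x)\hat x)$, and an atom at $(x',y+e_y)$ contributes $-f(-\ee+(x-x')\hat x)$. Both equal $e_y(\pi/2\kappa)\sgn(x-x')$. The laser phase supplies any background field $A_\rr$. On even and odd vertical bonds alike, the upward hop therefore becomes
\begin{subequations}\label{eq:lata}
\begin{gather}
\mathcal T_\rr=c^\dagger_{\rr+\hat y}\,e^{i(A_\rr+a_\rr)}\,c_\rr,\\
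a_\rr=\frac{\pi}{2\kappa}\sum_{x'}\sgn(x-x')\,\big(n_{x',y}+n_{x',y+1}\big).
\end{gather}
\end{subequations}

\subsection{The Floquet Operator}

One period has four stages. The first two consist of $W_\ee$, a pulse of duration $\tau$, and $W_\ee^\dagger$, for $\ee=\hat y$ and then for $\ee=-\hat y$. Since $W_\ee$ commutes with the interactions, they give exactly $e^{-i\tau H_1}$ and $e^{-i\tau H_2}$, where
\begin{equation}
H_{1,2}=H_U+\sum_\rr\big[-J(\mathcal T_\rr+\mathcal T_\rr^\dagger)+U_{12}\,n_\rr n_{\rr+\hat y}\big].
\end{equation}
The sum runs over even $y$ for $H_1$ and over odd $y$ for $H_2$. The third stage is tunnelling along $x$ for a time $\tau$,
\begin{equation}
H_3=H_U+\sum_\rr\big[-J(c^\dagger_{\rr+\hat x}c_\rr+{\rm h.c.})+V_\rr n_\rr\big].
\end{equation}
In the fourth stage we wait at $\dd=\pm\hat y$ and at $\dd=0$. Working again modulo $2\pi$, this produces $e^{-i\tau H_4}$ with
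\begin{equation}
H_4=\Big(\frac{U_{\rm eff}}{U}-3\Big)H_U-U_{12}\sum_\rr n_\rr n_{\rr+\hat y},
\end{equation}
for any desired $U_{\rm eff}$. We arrive at the second result.

\textit{For every $\kappa\neq0$, every $\tau$ and every number of atoms, the evolution over one period is exactly}
\begin{equation}\label{eq:floquet}
\mathcal F=e^{-i\tau H_4}\,e^{-i\tau H_3}\,e^{-i\tau H_2}\,e^{-i\tau H_1}.
\end{equation}
\textit{All hopping in it is minimally coupled to the field \eqref{eq:lata}, whose flux through each plaquette $p$ obeys}
\begin{equation}\label{eq:latgauss}
b_p=a_{\rr+\hat x}-a_\rr=\frac{2\pi}{\kappa}\cdot\frac14\sum_{\rr'\in p}n_{\rr'} .
\end{equation}
The last identity follows because $\sgn(x+1-x')-\sgn(x-x')$ equals one for $x'=x$ and $x'=x+1$, and zero otherwise.

The driving frequency thus affects which local anyon Hamiltonian is realised, but not the attached flux. The sum of the four generators is the two-dimensional anyon-Hubbard model,
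\begin{multline}\label{eq:ahm}
H_{\rm AH}=-J\sum_\rr\big(c^\dagger_{\rr+\hat x}c_\rr+\mathcal T_\rr+{\rm h.c.}\big)\\
+\sum_\rr\Big[V_\rr n_\rr+\frac{U_{\rm eff}}{2}n_\rr(n_\rr-1)\Big].
\end{multline}
Let $E_0$ be the largest of $|J|$, $U$, $U_{12}$, $|U_{\rm eff}|$ and $\sup|V_\rr|$. Appendix~\ref{app:trotter} shows that, for $t=k\tau$,
\begin{equation}\label{eq:trotter}
\big\|\mathcal F^k-e^{-itH_{\rm AH}}\big\|\le C_0\,E_0^2N^2\,t\,\tau ,
\end{equation}
where $C_0$ is a numerical constant, independent of $L$ and $\kappa$.

Each of the four sweeps covers a distance of at most $4L-3$ and has $2L-1$ stops. The fourth stage adds a distance of four and two stops, and there are five waits at $\dd=0$. With transport at speed $v_0$, the laboratory period is
\begin{equation}\label{eq:period}
T\le3\tau+\frac{16L}{v_0}+2\pi\Big(\frac{8L}{U_{12}}+\frac5U\Big).
\end{equation}
The protocol belongs to the class of section~\ref{sec:limits}. Expanding Eq.~\eqref{eq:floquet} for small $\tau$ gives $\Lambda=e^{2\pi i/\kappa}+O(n\tau E_0^2/|J|)$ and $m\simeq\tau|J|$, so Eq.~\eqref{eq:speed} applies once $\tau$ is small enough. The linear growth of $T$ with $L$ is therefore optimal.

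\section{Consequences of Exact Flux Attachment}\label{sec:cons}

\paragraph{The atoms are anyons.}
When two atoms move, their mutual phase is $\int K(\rr)\,dy$, taken along the path of the relative coordinate $\rr$. This one-form is invariant under $\rr\to-\rr$. It is closed for $|\rr|\ge R$, and its circulation around the origin is $2\pi/\kappa$. A counterclockwise exchange, completed by its inverted image, is one turn around the origin. It therefore gives the phase $\pi/\kappa$, whatever its shape. The same argument applies on the lattice, with $(\pi/2\kappa)\sgn(x)(\delta_{y,0}+\delta_{y,-1})$ in place of $K$. Fractional statistics is thus already present for two atoms in vacuum.

\paragraph{The level is a control parameter.}
The value of $\kappa$ is set by the amplitude in Eq.~\eqref{eq:g12} or by the waiting times in Eq.~\eqref{eq:latf}. It need not be rational, and it is not tied to a filling fraction. The same drive covers the almost-bosonic regime $\kappa\sim N$, semions at $\kappa=2$, and fermionic statistics at $\kappa=1$.

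\paragraph{The flux is not screened.}
The circulation of $\bm a$ around a cloud within the swept range is $2\pi N/\kappa$, whatever its shape. This property, which no short-range potential has, relates the vorticity of a ZHK vortex to the fractional number of particles that it displaces \cite{zhk}.

\paragraph{Required scales.}
The continuum drive needs sweep speeds of order $L/\tau$ and Rabi frequencies of order $\ell^{-2}$. The constant in Eq.~\eqref{eq:main} is not uniform in $N$ or $R$, so for a very short-range potential that bound is a proof of principle. The lattice drive uses fixed scattering lengths and finite speeds, and it needs no single-site addressing. For $U_{12}/h=2.5\,$kHz and $L=10$, the stops in Eq.~\eqref{eq:period} take at most $32\,$ms per period. We have not analysed losses or excitation of higher bands.

\section{Conclusions}\label{sec:concl}

We have shown that a two-level Bose gas with short-range interactions can realise flux attachment exactly. Three points summarise the argument.

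\textit{(i)} A gauge potential that depends on the nearby density carries no net flux. To attach flux to bare atoms, information must cross the sample, and this takes a time proportional to its size.

\textit{(ii)} In the axial gauge that information is a count along a line. A sweep of one internal state across the other performs the count for all atoms at once. Because the kernel is odd, the outcome depends only on the total density.

\textit{(iii)} The count enters as a laser phase by unitary conjugation, which is why the result holds to all orders in $1/\kappa$ and beyond mean field.

Two questions remain open. One is an error bound for the continuum that is uniform in $N$ and covers the $s$-wave regime. The other is whether sweeps with spin-changing collisions can attach non-Abelian flux.

\appendix

\section{Error Bound in the Continuum}\label{app:error}

We write $X=O_k(\lambda)$ if $\|X\Phi\|_m\le C\lambda\|\Phi\|_{m+k}$ for all $\Phi$ and $0\le m\le2$. Since $w$ has compact support, $K_L$ and all its derivatives are bounded uniformly in $L$. The same holds for any partial integral in Eq.~\eqref{eq:kernel}. The $k$th derivative of Eq.~\eqref{eq:T} with respect to $e_y$ is therefore $O_k(1)$, and Taylor's theorem gives
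\begin{equation}\label{eq:taylor}
\mathcal S_j=O_1(\ell),\qquad \mathcal C_j-1=O_2(\ell^2).
\end{equation}
The same estimates hold for the bare pulses, and the remainder in Eq.~\eqref{eq:expand} is $O_4(\ell^2)$. In the comoving frame the Hamiltonian is the kinetic energy plus a piecewise continuous operator that is bounded in $\|\cdot\|_0$ and $\|\cdot\|_2$. Its propagator is therefore well defined.

\textit{Removing the sweeps.} Let $Q(t)$ be the interaction \eqref{eq:inter} during the sweeps, and zero otherwise. Put $W(t)=\exp(-i\int_0^tQ)$. This operator is periodic. It equals the gate \eqref{eq:W} during step (2) and the identity during step (4). Its exponent is a multiplication operator whose derivatives are all of order $\ell$, so
\begin{equation}
W(t)^\dagger\sum_j\pp_j^2\,W(t)=\sum_j\pp_j^2+O_1(\ell).
\end{equation}
It commutes with $V$ and with the remaining interactions $I(t)$. The latter are $O_0(1)$, and their average is $g\sum_{j<k}w(\rr_j-\rr_k)$. In the frame of $W(t)$, Eqs.~\eqref{eq:key}--\eqref{eq:T} turn a dressed pulse into
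\begin{equation}
\Gamma(t)\sum_j\big(\sigma_x^j\,\mathcal C_j\pm\sigma_y^j\,\mathcal S_j\big)\qquad\text{for }\ee=\pm\ell\hat y .
\end{equation}
A bare pulse has the same form with $\alpha_j=0$.

\textit{Removing the rotation.} Put $\eta(t)=\int_0^t\Gamma$ and $Z(t)=\exp(-i\eta\sum_j\sigma_x^j)$. This is periodic too, with $|\eta|\le\tau/2\ell^2$. For $\Psi=W(t)Z(t)\tilde\Psi$, the state $\tilde\Psi$ evolves under
\begin{multline}\label{eq:htilde}
\tilde H(t)=\sum_j\Big[\frac{\pp_j^2}{2}+V(\rr_j)\Big]+I(t)+O_1\Big(\ell+\frac{\tau}{\ell^2}\Big)\\
+\Gamma(t)\sum_j\big[\sigma_x^j(\mathcal C_j-1)\pm Z^\dagger\sigma_y^jZ\,\mathcal S_j\big],
\end{multline}
where $\mathcal C_j$ and $\mathcal S_j$ are those of the current pulse. Since $\Gamma$ is of order $\ell^{-2}$, Eq.~\eqref{eq:taylor} gives $\tilde H=O_2(1/\ell)$.

The angle $\eta$ returns to zero after step (4), so it takes the same values during the pulses with $\ee=\ell\hat y$ and with $\ee=-\ell\hat y$. The terms containing $\mathcal S_j$ therefore cancel exactly in the average $\bar H$ of $\tilde H$ over a period. The terms $-\sigma_x^j\Gamma$ also average to zero, and
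\begin{equation}\label{eq:hbar}
\bar H=H_{\rm eff}+O_1(\ell+\tau/\ell^2).
\end{equation}

\textit{Averaging.} Define $Y(t)=\int_0^t(\tilde H-\bar H)\,dt'$. It vanishes at multiples of $\tau$, and $Y=O_2(\tau/\ell)$. Let $\Phi(t)=(e^{-itH_{\rm CS}}\psi)\otimes\ket+^{\otimes N}$. The operator $H_{\rm CS}$ is elliptic with smooth bounded coefficients, so the graph norm of $H_{\rm CS}^2$ is equivalent to $\|\cdot\|_4$. Hence $\|\Phi(t)\|_4\le C\|\psi\|_4$ at all times. Direct differentiation gives
\begin{multline}\label{eq:resid}
(i\partial_t-\tilde H)(1-iY)\Phi\\
=(H_{\rm CS}-\bar H)\Phi-iYH_{\rm CS}\Phi+i\tilde HY\Phi .
\end{multline}
The last two terms have norms at most $C(\tau/\ell)\|\psi\|_4$ and $C(\tau/\ell^2)\|\psi\|_4$.

For the first term, let $H_{\rm CS}^L$ be Eq.~\eqref{eq:hcs} with $K_L$ in place of $K$. Since $\sigma_x^j\Phi=\Phi$, Eqs.~\eqref{eq:expand} and \eqref{eq:hbar} give
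\begin{equation}
\|(H^L_{\rm CS}-\bar H)\Phi\|\le C(\ell+\tau/\ell^2)\|\psi\|_4 .
\end{equation}
The difference $H_{\rm CS}-H^L_{\rm CS}$ is a first-order operator with uniformly bounded coefficients, which vanish unless some $|x_j-x_k|>L-R$. It contributes at most $C\varepsilon_L(t)$.

The propagator of $\tilde H$ is unitary, so $\|\tilde\Psi(t)-(1-iY)\Phi(t)\|$ is at most the time integral of the norm of Eq.~\eqref{eq:resid}. At multiples of $\tau$ we have $Y=0$, $W=Z=1$ and $\dd=\dot\dd=0$, so all frames coincide. This proves Eq.~\eqref{eq:main}.

\section{Proof of the Speed Limit}\label{app:speed}

We first treat the two atoms as distinguishable. Let $\hat D(t)$ be the distance between the wells that they occupy, with initial value at least $D$. Let $\Psi_0(t)$ evolve under the non-interacting Hamiltonian $H_0(t)$.

We have $\|\partial_t\hat D\|\le2v_0$. The anti-Hermitian part of $e^{-\hat D}H_0e^{\hat D}$ has elements $(H_0)_{\mu\nu}\sinh(D_\nu-D_\mu)$, where $|D_\nu-D_\mu|\le1$. By the Schur test its norm is at most $4J_{\max}$. The norm $\|e^{-\hat D}\Psi_0\|$ therefore grows at a rate of at most $2v$, and for any $\lambda$
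\begin{equation}\label{eq:tail}
\|\mathbf 1_{\hat D\le\lambda}\Psi_0(t)\|\le e^{\lambda-D+2vt}.
\end{equation}

Let $\chi(\hat D)$ vanish for $\hat D\le R$, equal one for $\hat D\ge R+1$, and be linear in between. The interaction annihilates $\chi\Psi_0$. For the full Hamiltonian $H$ we thus have
\begin{equation}
(i\partial_t-H)\,\chi\Psi_0=\big(i\dot\chi+[\chi,H_0]\big)\Psi_0 .
\end{equation}
The operator on the right has norm at most $2v$ and acts only on configurations with $\hat D\le R+2$. We may assume $D\ge R+1$, since Eq.~\eqref{eq:speed} is otherwise trivial. Integrating over time, and using Eq.~\eqref{eq:tail} also for $(1-\chi)\Psi_0(T)$, gives
\begin{equation}
\|\Psi(T)-\Psi_0(T)\|\le\epsilon\equiv2\,e^{R+2-D+2vT}.
\end{equation}

Each numerator in Eq.~\eqref{eq:wilson} is the sum of a direct and an exchange amplitude. The direct one differs from the denominator by at most $\epsilon$. The exchange amplitude is at most $\epsilon+|\braket{\qq|\mathcal F|\rr_i}|$, and the one-atom version of Eq.~\eqref{eq:tail} bounds the second term by $e^{vT-D}\le\epsilon$. Hence
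\begin{equation}
|\Lambda-1|\le(1+3\epsilon/m)^n-1\le e^{3n\epsilon/m}-1 .
\end{equation}
Put $\zeta=|\sin(\pi/\kappa)|$. Since $|e^{2\pi i/\kappa}-1|=2\zeta$, the hypothesis implies $|\Lambda-1|\ge\zeta$. Then $3n\epsilon/m\ge\ln(1+\zeta)\ge\zeta/2$, which rearranges to Eq.~\eqref{eq:speed}.

\section{Locality of the Lattice Anyons}\label{app:trotter}

Hops on disjoint bonds commute if each changes the Peierls phase of the other by the same amount. A horizontal hop has no phase, and it changes $a_\rr$ only if it shares a site with the bond at $\rr$. An upward hop at $\rr'$ changes $a_\rr$ by
\begin{equation}
\frac{\pi}{2\kappa}\,\sgn(x-x')\,(\delta_{y,y'+1}-\delta_{y',y+1}),
\end{equation}
which is symmetric in $\rr$ and $\rr'$. Hops on disjoint bonds therefore commute, despite their strings. A diagonal term commutes with every hop with which it shares no site.

Two terms that fail to commute thus involve at most three sites, apart from phase factors, and both conserve the number $M$ of atoms on those sites. A hop has norm at most $M$, and it changes a quadratic diagonal term by at most a constant times $M$. Each commutator is consequently bounded, as a quadratic form, by a constant times $E_0^2M^2$. Summing over the lattice and using $\sum_\rr n_\rr^2\le N^2$ gives $\sum_{a<b}\|[H_a,H_b]\|\le2C_0E_0^2N^2$. Equation~\eqref{eq:trotter} follows from the standard bound \cite{childs}
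\begin{equation}
\|\mathcal F-e^{-i\tau H_{\rm AH}}\|\le\frac{\tau^2}{2}\sum_{a<b}\|[H_a,H_b]\| .
\end{equation}

\section{Coulomb Gauge and Point Fluxes}\label{app:point}

Let $w_R(\rr)=R^{-2}w_1(\rr/R)$, with $w_1\ge0$ radial, and let $g\ge0$. The Coulomb-gauge kernel $\kappa^{-1}\hat z\times\nabla(w_R*\ln|\rr|)$ has the same curl as $K\hat y$, and both are odd. Their difference is the gradient of a smooth even function $\xi_R(\rr)=\xi_1(\rr/R)$. The unitary $G_R=\exp[i\sum_{j<k}\xi_R(\rr_j-\rr_k)]$ preserves Bose symmetry and relates the two gauges.

For $|y|>R$ we have $K=0$, while the Coulomb kernel is $\kappa^{-1}\nabla\arg\rr$. There $\xi_R$ does not depend on $R$, so $G_R$ converges strongly as $R\to0$.

In the Coulomb gauge let $q_R$ be the energy form, shifted to be positive, and let $q_0$ be that of ideal anyons. We use the following result of Lundholm and Solovej \cite{ls}. Smooth functions with compact support away from coincident positions are dense, in the form norm, among all square-integrable functions whose magnetic gradient is square integrable away from those positions. On each such smooth function, $q_R=q_0$ for small $R$.

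Conversely, let $\psi_R\to\psi$ weakly. On the region where all separations exceed $\delta$, the two energy densities agree for $R<\delta$. Weak lower semicontinuity, followed by $\delta\to0$, gives $q_0(\psi)\le\liminf q_R(\psi_R)$.

These two properties amount to Mosco convergence, which implies strong resolvent convergence \cite{mosco} and hence strong convergence of the time evolutions. Together with Eq.~\eqref{eq:main}, this shows that the driven gas approaches the dynamics of ideal anyons with exchange phase $\pi/\kappa$ when the limit $R\to0$ is taken last.

\end{document}
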